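\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Sp{\mathrm{Sp}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Mod{\mathrm{Mod}}
\def\T{\mathcal{I}}
\def\HH{\mathrm{H}}
\DeclareMathOperator{\osc}{osc}

\title{Cyclic covers, reduced forms, and the distortion\\ of the Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Broaddus, Farb and Putman that, in genus at least $3$, the distortion of the Torelli group in the mapping class group lies between exponential and doubly exponential. The lower bound comes from intersecting curves in an infinite cyclic cover, and the upper bound from a few inequalities for positive definite matrices. The lower bound holds for every finitely generated subgroup that contains the Torelli group and fixes a nonzero homology class.
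\end{abstract}

\section{Introduction}

Suppose that a product of $n$ Dehn twists, taken from a fixed finite list, acts trivially on homology. How long does it become when it is rewritten in generators that each act trivially on homology?

To make this precise, let $\Sigma$ be a compact oriented surface of genus $g\geq 3$ with $b\in\{0,1\}$ boundary components, and let $\Mod=\Mod_{g,b}$ be its mapping class group. The action on $\HH_1(\Sigma;\Z)$ gives a surjection
$$\rho:\Mod\longrightarrow\Sp(2g,\Z),$$
whose kernel $\T=\T_{g,b}$ is the \emph{Torelli group}. Johnson \cite{Johnson1983} proved that $\T$ is finitely generated.

\paragraph{Distortion.}
Write $|\cdot|_G$ for word length in a finitely generated group $G$. The \emph{distortion} of a finitely generated subgroup $K<G$ is the function
$$\delta(n)=\max\{\,|h|_K : h\in K,\ |h|_G\leq n\,\}.$$
It is \emph{at least exponential} if $\delta(n)\geq c^n$ for some $c>1$ and all large $n$. It is \emph{at most doubly exponential} if $\delta(n)\leq 2^{C^n}$ for some $C$ and all large $n$. Neither property depends on the generating sets.

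\paragraph{Results.}
Our purpose is to give a simple proof of the main theorem of \cite{BFP}.

\begin{theorem}[Broaddus--Farb--Putman]
\label{thm:main}
Let $g\geq 3$ and $b\in\{0,1\}$. Then $\T_{g,b}$ is at least exponentially and at most doubly exponentially distorted in $\Mod_{g,b}$.
\end{theorem}

Johnson's finite generation theorem is needed even to state this. Beyond it, we use only textbook facts about mapping class groups \cite[Chapters 1, 4 and 6]{FM}: finitely many Dehn twists generate $\Mod$, the twist $T_c$ acts on homology as the transvection along $[c]$, the map $\rho$ is onto, and every primitive homology class is represented by a curve in a geometric symplectic basis.

The argument for the lower bound gives the following at no extra cost.

\begin{theorem}[Subgroups fixing a homology class]
\label{thm:lower}
Let $g\geq 3$ and $b\in\{0,1\}$. If a finitely generated subgroup $K<\Mod_{g,b}$ contains $\T_{g,b}$ and fixes a nonzero element of $\HH_1(\Sigma;\Z)$, then $K$ is at least exponentially distorted in $\Mod_{g,b}$.
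\end{theorem}

\begin{remark}
Theorem~\ref{thm:lower} applies to the subgroup acting trivially on a Lagrangian, and to $\rho^{-1}(\Sp(2h,\Z))$ for $1\leq h<g$. Both are finitely generated, since their quotients by $\T$ are $\Z^{g(g+1)/2}$ and $\Sp(2h,\Z)$. In particular, for $g\geq3$ it covers the case $h=g-1$, which was left as a question in \cite{BFP}.
\end{remark}

\paragraph{Earlier work.}
In \cite{BFP} the lower bound is obtained from the Johnson homomorphism \cite{Johnson1980} and an expanding eigenvalue on its target. Kuno and Omori \cite{KO} extended that argument to surfaces with more boundary components. The upper bound in \cite{BFP} rests on Leuzinger's equivariant retraction of the symmetric space of $\Sp(2g,\R)$ onto a cocompact subset \cite{Leuzinger}, with his estimates for areas of fillings extended to diameters.

The distortion of $\T$ is now known to be exactly exponential. As explained in \cite{BFP}, this follows once $\Sp(2g,\Z)$ has a quadratic Dehn function, which was proved by Cohen \cite{Cohen} for $g\geq5$ and by Leuzinger and Young \cite{LY} for $g\geq3$. These results lie much deeper: \cite{LY} combines a retraction of the same kind with equidistribution of random flats. We do not reprove the sharper upper bound.

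\paragraph{The two ideas.}
For the lower bound, we lift homeomorphisms to an infinite cyclic cover of $\Sigma$. A product of $\ell$ generators of $\T$ moves points a distance $O(\ell)$ along the cover. A bounding pair map $T_cT_{c'}^{-1}$ slides the handles on one side of $c\cup c'$ past those on the other side, by an amount read off from $[c]$. Conjugating by powers of one mapping class, as in \cite{BFP}, makes this amount exponential. Bounding word length by such a displacement is a known device for groups of homeomorphisms; see Gal and K\c{e}dra \cite{GK}. An intersection number lets us use it for mapping classes.

For the upper bound, we contract a loop in the space of symplectic quadratic forms, cut the contraction into exponentially small squares, and label each vertex by a reduced basis. Young \cite[\S3]{Young} describes this scheme for $\SL(n,\Z)$, using Siegel sets and the geometry of the cusps. The passage from a filling to a distortion bound follows \cite{AO} and \cite{BFP}.

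What makes the scheme short here is Definition~\ref{def:reduced}, a notion of reduced form that survives both inversion and perturbation. With it, Siegel's finiteness theorem \cite{Siegel} comes down to the inequality $|k|\leq k^2$ for integers. That theorem in turn handles the descent from $\GL(2g,\Z)$ to $\Sp(2g,\Z)$, a step in the spirit of Borel and Harish-Chandra \cite{BHC}. No retraction, cocompact action or presentation of $\Sp(2g,\Z)$ is needed.

\paragraph{A question.}
The second exponential in our upper bound appears because paths across the grid of squares are exponentially long.

\begin{question}
Is there a comparably elementary proof of the exponential upper bound?
\end{question}

\section{Two tools for estimating word length}

\subsection{Lower bounds via a cyclic cover}
\label{section:cover}

Fix disjoint one-holed tori $Y_1,Y_2,Y_3$ in the interior of $\Sigma$. In the interior of each $Y_i$, fix oriented simple closed curves $\alpha_i,\beta_i$ that cross once. Let $\theta:\Sigma\to\R/\Z$ vanish outside a thin annulus around $\beta_1$ and wind once around the circle across this annulus, with $\theta_*[\alpha_1]=1$. Up to sign, $\theta_*:\HH_1(\Sigma;\Z)\to\Z$ is algebraic intersection with $\beta_1$. It is therefore preserved by any mapping class that fixes $[\beta_1]$.

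Say that disjoint nonseparating simple closed curves $c,c'$ \emph{separate $Y_2$ from $Y_3$} if $\Sigma\setminus(c\cup c')$ has two components, one containing $Y_2$ and the other $Y_3$. In that case $[c]=\pm[c']$, so $T_cT_{c'}^{-1}\in\T$.

\begin{proposition}[Length of a bounding pair map]
\label{prop:pair}
Let $K<\Mod$ be a finitely generated subgroup that contains $\T$ and fixes $[\beta_1]$. There is a constant $C>0$ such that, whenever $c,c'$ separate $Y_2$ from $Y_3$,
$$|\theta_*[c]|\leq C\,|T_cT_{c'}^{-1}|_K.$$
\end{proposition}

\begin{proof}
If a homeomorphism $\varphi$ represents an element of $K$, then $\theta\circ\varphi-\theta$ induces zero on $\HH_1$. It thus lifts to a continuous function $u_\varphi:\Sigma\to\R$, unique up to adding an integer. Set $\osc(\varphi)=\max u_\varphi-\min u_\varphi$. We may take $u_{\varphi\psi}=u_\varphi\circ\psi+u_\psi$, so
$$\osc(\varphi\psi)\leq\osc(\varphi)+\osc(\psi).$$
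Fixing representatives of the generators and their inverses, we find $C$ such that each $h\in K$ has some representative with $\osc\leq C|h|_K$. It remains to show that \emph{every} representative $\varphi_1$ of $T_cT_{c'}^{-1}$ has $\osc(\varphi_1)\geq|\theta_*[c]|$.

Let $\varphi_0$ be the usual representative, supported in thin annuli around $c$ and $c'$. It is the identity on $Y_2$ and $Y_3$, so $u_0=u_{\varphi_0}$ takes constant integer values $k_2$ and $k_3$ there. Let $\eta$ be a path from $Y_3$ to $Y_2$ that crosses the first annulus once and misses the second. The change in $u_0$ along $\eta$ is the value of $\theta_*$ on the cycle $\varphi_0(\eta)-\eta$, which is homologous to $\pm c$. Hence
$$|k_2-k_3|=|\theta_*[c]|.$$

Choose a homotopy $\varphi_t$ from $\varphi_0$ to $\varphi_1$, and lift $\theta\circ\varphi_t-\theta$ to a homotopy $u_t$ starting at $u_0$. Let $i\in\{2,3\}$. Since $\theta$ vanishes on $Y_i$, the maps $x\mapsto(\varphi_t(x),u_t(x))$ for $x\in\alpha_i$ form a homotopy of loops in the cyclic cover
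$$\widetilde\Sigma=\{(x,r)\in\Sigma\times\R : \theta(x)=r \bmod 1\}.$$
The initial loop is $\alpha_i\times\{k_i\}$, which crosses the closed curve $\beta_i\times\{k_i\}$ exactly once. By homotopy invariance of the intersection number, the final loop also meets $\beta_i\times\{k_i\}$. So $u_1$ takes both values $k_2$ and $k_3$, and $\osc(\varphi_1)\geq|k_2-k_3|$.
\end{proof}

\subsection{Upper bounds via reduced forms}

Set $m=2g$. Matrices in this subsection are real and $m\times m$, and $\|\cdot\|$ denotes the Euclidean norm of a vector or the operator norm of a matrix. A \emph{form} is a symmetric positive definite matrix.

\begin{definition}[Reduced forms]
\label{def:reduced}
A form $R$ is \emph{$\kappa$-reduced} if there is a diagonal matrix $D$, with positive diagonal entries $d_1,\dots,d_m$, such that
$$\|D^{-1}R\|\leq\kappa\qquad\text{and}\qquad\|R^{-1}D\|\leq\kappa.$$
\end{definition}

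Transposing shows that $R^{-1}$ is then $\kappa$-reduced too, with $D^{-1}$ in place of $D$. Looking at diagonal entries gives
\begin{equation}
\label{eq:diag}
R_{ii}\leq\kappa d_i,\qquad (R^{-1})_{ii}\leq\kappa/d_i.
\end{equation}
The next two lemmas are versions of classical theorems of Hermite and Siegel.

\begin{lemma}[Existence]
\label{lem:hermite}
There is a constant $\kappa_0=\kappa_0(m)$ such that every form $Q$ can be written as $URU^\top$ with $U\in\GL(m,\Z)$ and $R$ a $\kappa_0$-reduced form.
\end{lemma}

\begin{proof}
Give $\Z^m$ the inner product $Q$, and choose a basis $e_1,\dots,e_m$ recursively as follows. Take a shortest nonzero vector $e_1$, and choose such a basis for the projection of the lattice to $e_1^\perp$. Lift its members to lattice vectors whose components along $e_1$ lie in $[-\frac12,\frac12]e_1$.

By Gram--Schmidt, the Gram matrix of this basis is $R=\Lambda D\Lambda^\top$, where $D$ is diagonal and $\Lambda$ is lower unitriangular with $|\Lambda_{ij}|\leq\frac12$ for $j<i$. Since we took a shortest vector at each stage, $d_i\leq d_{i+1}+\frac14d_i$. Hence $d_j/d_i\leq(4/3)^m$ for $j\leq i$. So $D^{-1}R=(D^{-1}\Lambda D)\Lambda^\top$ is bounded in terms of $m$. It has determinant $1$, so its inverse is bounded as well.
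\end{proof}

\begin{lemma}[Finiteness]
\label{lem:siegel}
If $R$ and $R'$ are $\kappa$-reduced and $R'=WRW^\top$ with $W\in\GL(m,\Z)$, then $\|W\|\leq m\kappa^4$.
\end{lemma}

\begin{proof}
Let $D,D'$ be the diagonal matrices for $R,R'$, and put $V=W^{-1}$. The $i$th row $v$ of $V$ satisfies $vR'v^\top=R_{ii}$. Integrality, the Cauchy--Schwarz inequality for $R'$, and \eqref{eq:diag} give in turn
$$|V_{ij}|\leq V_{ij}^2\leq R_{ii}\,(R'^{-1})_{jj}\leq\kappa^2d_i/d'_j.$$
Thus $\|D^{-1}VD'\|\leq m\kappa^2$. The lemma follows, since
\[
W^\top=R^{-1}VR'=(R^{-1}D)\,(D^{-1}VD')\,(D'^{-1}R').\qedhere
\]
\end{proof}

Let $J$ be the standard symplectic matrix, so that $J^\top=J^{-1}=-J$. Let $X$ be the set of forms lying in $\Sp(2g,\R)$. Equivalently, $X$ consists of the forms with $Q=JQ^{-1}J^\top$. In particular, $\|Q^{-1}\|=\|Q\|$ for $Q\in X$.

\begin{proposition}[Labeling symplectic forms]
\label{prop:labels}
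For each $\kappa\geq\kappa_0$ there are finite sets $\mathcal P\subset\GL(m,\Z)$ and $F\subset\Sp(2g,\Z)$, with $I\in\mathcal P$, that have the following properties.
\begin{enumerate}
\item Every $Q\in X$ has a \emph{label}, meaning an element $\gamma\in\Sp(2g,\Z)$ such that $Q=(\gamma P)R(\gamma P)^\top$ for some $P\in\mathcal P$ and some $\kappa$-reduced $R$.
\item Let $\gamma,\gamma'$ be any labels of $Q,Q'\in X$. If $\|Q\|\leq M$ and $\|Q'-Q\|\leq 1/(2m\kappa^2M^3)$, then $\gamma^{-1}\gamma'\in F$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $Q=URU^\top$ as in Lemma~\ref{lem:hermite}. The equation $Q=JQ^{-1}J^\top$ becomes
$$R=\Omega R^{-1}\Omega^\top,\qquad\text{where }\ \Omega=U^{-1}JU^{-\top}\in\GL(m,\Z).$$
Both $R$ and $R^{-1}$ are $\kappa$-reduced, so by Lemma~\ref{lem:siegel} only finitely many $\Omega$ occur as $Q$ ranges over $X$. For each of them, pick one $P\in\GL(m,\Z)$ with $P^{-1}JP^{-\top}=\Omega$. Let $\mathcal P$ consist of these matrices and $I$. Then $\gamma=UP^{-1}$ satisfies $\gamma J\gamma^\top=U\Omega U^\top=J$, so it is a label of $Q$.

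(2) Write $Q=URU^\top$ and $Q'=U'R'U'^\top$, with $U=\gamma P$ and $U'=\gamma'P'$ as in (1). We first bound $U$. Let $u$ be the $i$th column of $U$ and $v$ the $i$th row of $U^{-1}$. The eigenvalues of $Q$ lie in $[1/M,M]$, so by \eqref{eq:diag},
$$\|u\|^2\|v\|^2\leq M^2\,(u^\top Q^{-1}u)\,(vQv^\top)=M^2\,(R^{-1})_{ii}\,R_{ii}\leq\kappa^2M^2.$$
Both are nonzero integer vectors, so each has length at most $\kappa M$. Hence $\|U\|\,\|U^{-1}\|\leq m\kappa^2M^2$. Now put $W=U^{-1}U'$. We have
$$WR'W^\top=U^{-1}Q'U^{-\top}=R(I+E),\qquad\text{where }\ E=U^\top Q^{-1}(Q'-Q)U^{-\top}.$$
The hypotheses give $\|E\|\leq\frac12$, so $\|(I+E)^{\pm1}\|\leq2$. The form $WR'W^\top$ is therefore $2\kappa$-reduced, with the same diagonal matrix as $R$. By Lemma~\ref{lem:siegel}, $\|W\|\leq m(2\kappa)^4$. This leaves a finite set of possibilities, independent of $M$, for $\gamma^{-1}\gamma'=PWP'^{-1}$.
\end{proof}

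\section{The Torelli group and subgroups containing it}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The group $K$ fixes a primitive class, so we may make the choices in \S\ref{section:cover} in such a way that $K$ fixes $[\beta_1]$. Join $\alpha_1$ to $Y_2$ by an embedded arc whose interior misses $\alpha_1\cup Y_2\cup Y_3$. A regular neighborhood of the union of $\alpha_1$, the arc and $Y_2$ has two boundary curves $c,c'$, with $c$ isotopic to $\alpha_1$. They separate $Y_2$ from $Y_3$.

Twisting in opposite directions about $\alpha_1$ and $\beta_1$ gives a homeomorphism $f$, supported in $Y_1$, that acts on the span of $[\alpha_1],[\beta_1]$ by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. The elements
$$h_n=f^n\,T_cT_{c'}^{-1}f^{-n}=T_{f^n(c)}T_{f^n(c')}^{-1}$$
have length $O(n)$ in $\Mod$. The curves $f^n(c),f^n(c')$ still separate $Y_2$ from $Y_3$. Moreover, $|\theta_*[f^n(c)]|$ is the upper left entry of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)^n$, which is at least $2^n$. Proposition~\ref{prop:pair} gives $|h_n|_K\geq2^n/C$.
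\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is the case $K=\T$ of Theorem~\ref{thm:lower}.

For the upper bound, let $S$ be a finite symmetric generating set of $\Mod$ consisting of Dehn twists and their inverses. Choose $L\geq2$ with $\|\rho(s)\|\leq L$ for all $s\in S$. Apply Proposition~\ref{prop:labels} with $\kappa=\max(\kappa_0,L^2)$. Let $S'\subset\Mod$ be a finite symmetric set containing $S$, the identity, and a preimage of each element of $F$.

Now let $h=s_1\cdots s_n\in\T$, with $s_k\in S$ and $n\geq1$. Put $A_k=\rho(s_1\cdots s_k)$, so that $A_0=A_n=I$, and put $M=L^{2n}$.

\medskip\noindent\emph{Step 1: a square in $X$.}
For $0\leq k<n$ and $0\leq\tau\leq1$, define
\begin{equation}
\label{eq:loop}
Q\Big(\frac{k+\tau}{n}\Big)=A_k\,BB^\top A_k^\top,\qquad\text{where }\ B=(1-\tau)I+\tau\rho(s_{k+1}).
\end{equation}
The matrix $B$ is a real symplectic transvection, with inverse $(1-\tau)I+\tau\rho(s_{k+1})^{-1}$. So $\|B^{\pm1}\|\leq L$, and $BB^\top$ is $\kappa$-reduced, with $D=I$. Formula \eqref{eq:loop} defines a piecewise smooth loop $Q:[0,1]\to X$ based at $I$, with
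$$\|Q\|\leq M\qquad\text{and}\qquad\|\partial_xQ\|\leq4nM\leq M^2.$$
Contract this loop by setting
$$H(x,t)=(Q(x)+tI)\,(I+tQ(x))^{-1},\qquad (x,t)\in[0,1]^2.$$
This replaces each eigenvalue $\lambda$ of $Q$ by $(\lambda+t)/(1+t\lambda)$, which lies between $\lambda$ and $1$. So $H$ is a form and $\|H\|\leq M$. Conjugation by $J$ inverts $Q$, and replacing $Q$ by $Q^{-1}$ inverts $H$, so $H\in X$. We have $H=Q$ on the bottom side $t=0$ of the square, and $H=I$ on the other three sides. Differentiating $H(I+tQ)=Q+tI$ gives
$$\partial_tH=(I-HQ)(I+tQ)^{-1},\qquad\partial_xH=(I-tH)(\partial_xQ)(I+tQ)^{-1}.$$
Since $\|(I+tQ)^{-1}\|\leq1$, both derivatives have norm at most $2M^3$.

\medskip\noindent\emph{Step 2: labeling a grid.}
Cut the square into an $N\times N$ grid, where
$$N=\lceil4m\kappa^2M^6\rceil\geq n.$$
At each vertex $p$, choose a label $\gamma_p$ of $H(p)$. At a bottom vertex $(x,0)$ choose $A_{\lfloor nx\rfloor}$, which is a label by \eqref{eq:loop}. On the other three sides choose $I$.

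The values of $H$ at adjacent vertices $p,q$ differ by at most $2M^3/N\leq1/(2m\kappa^2M^3)$. Hence $\gamma_p^{-1}\gamma_q\in F$ by Proposition~\ref{prop:labels}. Direct all edges rightward or upward, and write on each edge from $p$ to $q$ an element of $S'$ that maps to $\gamma_p^{-1}\gamma_q$. We can do this so that the bottom side reads $s_1,\dots,s_n$, interspersed with $1$'s, and the other three sides carry only $1$'s. The product around each small square lies in $\T$, since its image under $\rho$ telescopes.

\medskip\noindent\emph{Step 3: counting.}
Choose $C\geq1$, independent of $h$, such that
\begin{itemize}
\item $|sys^{-1}|_\T\leq C$ for each $s\in S'$ and each generator $y$ of $\T$, and
\item $|r|_\T\leq C$ for each $r\in\T$ that is a product of four elements of $S'$.
\end{itemize}
By the first condition, conjugation by an element of $S'$ multiplies lengths in $\T$ by at most $C$.

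Each directed path from $(0,0)$ to $(1,1)$ spells a product of $2N$ elements of $S'$. The path along the left and top sides spells $1$, and the path along the bottom and right sides spells $h$. Move the first path to the second, across one small square at a time. Each of the $N^2$ moves multiplies the product on the left by some $wrw^{-1}$, where $r\in\T$ is read around the small square and $w$ is read along an initial segment of the path. Therefore
$$|h|_\T\leq N^2\,C^{2N+1}.$$
Since $N\leq5m\kappa^2L^{12n}$, this bound is doubly exponential in $n$.
\end{proof}

\end{document}
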